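# On Cooperative Multiple Access Channels with Delayed CSI: No Computable Bound Is Within a Constant Factor of Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two encoders send a common message over a memoryless state-dependent multiple access channel. One of them also sends an individual message, and both learn the states strictly causally. Zaidi and Shamai gave single-letter inner and outer bounds for this model and left its capacity region open. The largest individual rate trivially lies between $0$ and $\log|\mathcal X_1|$. We show that, for every $\epsilon\in(0,1/2)$, no algorithm distinguishes channels on which it is at least $(1-\epsilon)\log|\mathcal X_1|$ from channels on which it is at most $\epsilon\log|\mathcal X_1|$. Thus every computable inner bound and every computable outer bound is wrong by an arbitrarily large factor on some channel. We also find an exact operational meaning for the outer bound of Zaidi and Shamai. For every channel, it becomes tight to any prescribed accuracy when a suitable state-free channel is used in parallel.

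## I. Introduction

This paper concerns a two-user multiple access channel (MAC) governed by an i.i.d. state sequence $S^n$. Encoder 2 holds a common message $W_c$, and Encoder 1 holds $W_c$ and an individual message $W_1$. At time $t$ both have seen $S^{t-1}$. The receiver sees only the channel outputs.

Zaidi and Shamai [1] enclosed the capacity region between two single-letter regions. These differ in whether the description of the state given to the receiver may depend on the input of Encoder 1. They determined the sum capacity of every channel, and the whole region when the state is a function of the inputs and the output. Their bounds led them to expect that little is lost by using only a description that both encoders can compute.

Our main result, Theorem 1, shows that in the worst case the gap between inner and outer bounds cannot be narrowed. It is undecidable whether Encoder 1 can send its individual message at nearly the rate of a noiseless link, or at only a tiny fraction of that rate. This rules out a computable characterization of the region, and also any computable approximation within a constant factor. An explicit example shows that purely cooperative compression loses an unbounded factor.

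Our second result, Theorem 2, is a single-letter coding theorem that holds for every channel. The largest weighted rate that the channel can add to a state-free MAC operated alongside it equals the weighted expression in the outer bound of [1, Theorem 1]. Consequently, that bound is the smallest one that is subadditive over parallel channels and exact in the absence of states.

### A. Related Work

Lapidoth and Steinberg [2] showed that strictly causal states enlarge the capacity region of the MAC with independent messages. Li, Simeone and Yener [3] studied a separate state at each encoder. Zaidi, Piantanida and Shamai [4] solved the cooperative model in which Encoder 1 knows the states noncausally. El Gamal, Gohari and Nair [5] obtained relay channel bounds of the same form as the outer bound below.

Uncomputability of capacity was shown by Elkouss and Pérez-García [6] for channels with memory, by Xiao [7] for quantum capacity, and by Wydaeghe [8] for Gaussian networks. The last paper also reports results of Peng for discrete relay and interference channels. These results exclude approximation within a prescribed additive error. Theorem 1 has an unbounded ratio between its two cases, with only two senders and one receiver.

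We reduce from the subgroup tests of Bowen, Chapman, Lubotzky and Vidick [9], [10], whose undecidability builds on [11]. Xiao [7] also starts from these tests, uses colorings to certify that points are distinct, and extracts permutations from a nearly optimal input. One step of our Lemma 1 is a form of the Friedgut–Kalai–Naor theorem [12], proved in the spirit of [13]. Lemma 2 combines leftover hashing [14] with the density-restoring idea of [15].

The quantity in Theorem 2 is modeled on the potential capacities of Winter and Yang [16]. Its proof uses source–channel matching as in [17]. A fixed input law is also removed by modifying the channel in [18], for broadcast channels.

### B. Outline and Notation

Section II defines the model. Section III recalls the known bounds and states the main theorem. Section IV treats parallel state-free channels, and Section V concludes. The longer proofs are in the Appendix.

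Alphabets are finite, logarithms are binary, $[i:j]=\{i,\dots,j\}$, and $h_2$ is the binary entropy. The *entropy deficit* is
$$\Delta(X|Y)=\log|\mathcal X|-H(X|Y).$$
It cannot decrease under further conditioning, and it cannot increase when components of $X$ are deleted. For a sequence $K$ and a random set $U$ of times, $K_U$ denotes $U$ together with $(K_t)_{t\in U}$.

## II. Problem Setup

A channel $\mathsf W$ consists of a state law $P_S$ and a memoryless transition law $W_{Y|X_1,X_2,S}$. It is *rational* if all these probabilities are rational, and *state-free* if $|\mathcal S|=1$. The product $\mathsf W\times\mathsf W'$ runs two channels in parallel, with independent states and noises.

**Definition 1.** A code of length $n$ consists of encoders
$$X_{1,t}=\phi_{1,t}(W_c,W_1,S^{t-1}),\qquad X_{2,t}=\phi_{2,t}(W_c,S^{t-1}),$$
and a decoder that estimates the independent uniform messages $(W_c,W_1)$ from $Y^n$. The capacity region $\mathcal C$ is the closure of the set of rate pairs $(R_c,R_1)$ attainable with vanishing average error probability.

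For $\lambda\in[0,1]$ put
$$C_\lambda(\mathsf W)=\max_{(R_c,R_1)\in\mathcal C}(R_1+\lambda R_c).$$
These numbers determine $\mathcal C$, because $\mathcal C$ is convex and individual rate can always be used as common rate. In particular, $C_0$ is the largest individual rate.

The region of a state-free channel is the union, over $P_{X_1,X_2}$, of the sets
$$R_1\le I(X_1;Y|X_2),\qquad R_c+R_1\le I(X_1,X_2;Y); \tag{1}$$
see [19] and [1, Appendix H].

## III. Bounds on the Capacity Region

### A. Outer Bound

For a joint law $P_SP_{X_1,X_2}P_{V|S,X_1,X_2}W_{Y|X_1,X_2,S}$, define
$$I_1=I(X_1;Y|V,X_2)-I(X_1;S|V,X_2)=I(X_1;V,Y|X_2)-I(X_1;V|S,X_2),$$
$$I_2=I(V,X_1,X_2;Y)-I(V,X_1,X_2;S)=I(X_1,X_2;Y)-I(V;S|X_1,X_2,Y).$$
Let $\mathcal R^{\rm out}$ be the set of rate pairs such that, for some such law,
$$R_1\le I_1,\qquad R_c+R_1\le I_2. \tag{2}$$
By [1, Theorem 1], $\mathcal C\subseteq\mathcal R^{\rm out}$. The second auxiliary variable $U$ of that theorem can be taken constant, since
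$$I(U;Y|V,X_1,X_2)\le I(U;S|V,X_1,X_2) \tag{3}$$
whenever $(U,V)\leftrightarrow(S,X_1,X_2)\leftrightarrow Y$. Its side condition $I_1\le I_2$ is redundant: if it fails, erasing $V$ with a suitable probability gives $I_1=I_2$ without decreasing $I_2$. Note that (2) implies $C_0\le\log|\mathcal X_1|$.

*Remark 1.* The bound of [1, Theorem 2] omits the negative term of $I_1$. The two bounds are stated there to be equal, but the omission can enlarge the region. In [1, Example 2], $I_1=1$ forces $X_1$ to be independent of $(V,X_2,S)$, and the analysis in [1] then gives $R_c=0$. So the pair $(1/2,1)$, which [1, Theorem 2] allows, is not achievable. We use the tighter bound throughout.

### B. Inner Bound

The inner bound $\mathcal R^{\rm in}$ of [1, Section III-B] is (2) restricted to laws with $P_{V|S,X_1,X_2}=P_{V|S,X_2}$. The next example shows that this restriction can be very costly. It also contains the basic mechanism of our construction.

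**Example 1.** The state consists of $L$-bit strings $Z_1,\dots,Z_p$ and a function $\Phi:\{0,1\}^L\to[1:p]$, all independent and uniform. Encoder 1 inputs $(M,B)\in\{0,1\}^L\times[1:p]$. Encoder 2 inputs a table $(T_1,\dots,T_p)$ of $L$-bit strings. The output is
$$Y=(M\oplus Z_{\Phi(M)},\ T_B).$$
Then $\mathcal C$ is the triangle $R_c+R_1\le L$, whereas every point of $\mathcal R^{\rm in}$ has
$$R_1\le 3L/p+5\log p+1 .$$

**Proof:** See Appendix A. In the optimal scheme, Encoder 2 offers all $p$ strings of the previous state, and Encoder 1 selects the one that masked its data.

### C. On the Accuracy of Computable Bounds

**Theorem 1.** *There is an algorithm that, given a Turing machine and a rational $\epsilon\in(0,1/2)$, enumerates an infinite list of rational channels with the following properties.*

1. *For every listed channel, $(0,(1-\epsilon)\log|\mathcal X_1|)\in\mathcal R^{\rm out}$.*
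2. *If the machine halts, every listed channel has $C_0\ge(1-\epsilon)\log|\mathcal X_1|$.*
3. *If it does not halt, infinitely many listed channels have $C_0\le\epsilon\log|\mathcal X_1|$.*

**Proof:** Appendices B and C construct and analyze one layer of the channel. Appendix D completes the proof.

Call a bound on $C_0$ *computable* if an algorithm evaluates it to any precision on every rational channel. This covers any maximum of a minimum of mutual information expressions, over finitely many letters, with computable bounds on the auxiliary alphabets.

**Corollary 1.** *Let $\epsilon\in(0,1/2)$ be rational.*

1. *No algorithm distinguishes the rational channels with $C_0\ge(1-\epsilon)\log|\mathcal X_1|$ from those with $C_0\le\epsilon\log|\mathcal X_1|$.*
2. *No algorithm approximates $C_0$ within a constant factor, or within the additive error $(\frac12-\epsilon)\log|\mathcal X_1|$.*
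3. *Every computable upper bound is at least $(1-\epsilon)\log|\mathcal X_1|$ on some channel with $C_0\le\epsilon\log|\mathcal X_1|$ and $|\mathcal X_1|\ge2$.*
4. *Every computable lower bound is below $\epsilon\log|\mathcal X_1|$ on some channel with $C_0\ge(1-\epsilon)\log|\mathcal X_1|$.*

**Proof:** The set of non-halting machines is not recursively enumerable. If part 1 failed, we could run the algorithm on all listed channels in parallel. It would report a low channel exactly when the machine does not halt, a contradiction. Part 2 follows from part 1 with a smaller $\epsilon$.

If part 3 failed, we would instead search the list for a channel whose upper bound is below $(1-\epsilon)\log|\mathcal X_1|$. If part 4 failed, we would search the list for $\epsilon/2$ for a channel whose lower bound is below $\epsilon\log|\mathcal X_1|$. Each search would succeed exactly for the non-halting machines. $\square$

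*Remark 2.* The constant $\frac12$ in part 2 is optimal, since it is attained by always answering $\frac12\log|\mathcal X_1|$. Also, $C_0$ is the largest rate of Encoder 1 in the independent-message model of [2], so Corollary 1 holds for that model too.

*Remark 3.* When the machine does not halt, one layer of our channel loses a fraction $\gamma>0$ of its throughput. Parallel repetition would leave this ratio unchanged. We put the layers in series and use three devices to make the losses multiply.

- Each layer is masked by a hash of a much longer key. In effect, a channel use is unmasked entirely or not at all.
- The key lies on one of very many pages. Information common to the two encoders therefore says little about it.
- The page numbers read in one layer are hashed to give the addresses of the next. This keeps those addresses unknown to Encoder 2.

## IV. Capacity with a State-Free Channel in Parallel

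Define
$$F_\lambda(\mathsf W)=\sup\,\big[(1-\lambda)I_1+\lambda I_2\big],$$
where the supremum is over the laws of Section III-A. By (2), $C_\lambda\le F_\lambda$. The support lemma bounds the alphabet of $V$, so $F_\lambda$ is computable.

**Theorem 2.** *The function $F_\lambda$ is subadditive under products of channels, and equals $C_\lambda$ on state-free channels. For every $\mathsf W$ and every $\lambda\in[0,1]$,*
$$\sup_{\mathsf W'\ \text{state-free}}\big[C_\lambda(\mathsf W\times\mathsf W')-C_\lambda(\mathsf W')\big]=F_\lambda(\mathsf W). \tag{4}$$
*For each $\epsilon>0$, a single $\mathsf W'$ comes within $\epsilon$ of this supremum for all $\lambda$ simultaneously.*

**Proof:** See Appendix E.

**Corollary 2.** *Let $F'_\lambda$ be any upper bound on $C_\lambda$ that is subadditive under products and exact on state-free channels. Then $F'_\lambda\ge F_\lambda$ on every channel.*

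**Proof:** For state-free $\mathsf W'$ we have $C_\lambda(\mathsf W\times\mathsf W')\le F'_\lambda(\mathsf W)+C_\lambda(\mathsf W')$. Apply (4). $\square$

## V. Concluding Remarks

The outer bound of [1] can exceed the individual capacity by an arbitrarily large factor, and so can every other computable outer bound. It is nevertheless the best subadditive bound that is exact without states.

The alphabets in Theorem 1 depend on the machine, and the sum capacity of our channels is much larger than $\log|\mathcal X_1|$. We do not know whether constant-factor approximation is possible when $|\mathcal X_1|$ is bounded. Nor do we know whether the same gap holds with the sum capacity in place of $\log|\mathcal X_1|$.

## Appendix

### A. Analysis of Example 1

The first output is uniform and independent of the inputs, so $R_c+R_1\le L$. To achieve $R_1=L$, set $T_t=Z_{t-1}$ and $B_t=\Phi_{t-1}(M_{t-1})$. The second output then reveals the previous mask.

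In $\mathcal R^{\rm in}$, the input $X_1$ is independent of $(V,S)$ given $X_2$, and $I_2\ge0$ gives $I(V;S|X_2)\le 2L$. Fix a value of $X_2$. Let $M^*=M$ if the value of $M$ has probability at least $p^{-3}$, and let $M^*=*$ otherwise. Put
$$w_r(\varphi)=\Pr\{M^*=*,\ \varphi(M)=r\},\qquad \iota_r(\varphi)=I(Z_r;V|\Phi=\varphi).$$
Revealing $\Phi$, and then $(M^*,\Phi(M),B)$, gives
$$I(X_1;Y|V)\le\log\big((p^3+1)p^2\big)+\mathbb E\sum_r w_r(\Phi)\iota_r(\Phi).$$
Each $w_r(\Phi)$ has mean at most $1/p$ and standard deviation at most $p^{-2}$. Also $\iota_r\le L$, and $\mathbb E\sum_r\iota_r(\Phi)\le I(V;S)$ because the $Z_r$ are independent. The last term is therefore at most $I(V;S)/p+L/p$. Averaging over $X_2$ proves the claim. $\square$

### B. Subgroup Tests, Nodes and Readers

A *test* consists of a finite set $\Sigma$ of generators, a finite subset $\mathcal K$ of the free group on $\Sigma$, and a family $\mathcal D$ of subsets of $\mathcal K$. An action $\sigma$ of the free group on a nonempty finite set *passes at* a point $v$ if
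$$\{k\in\mathcal K:\sigma_k(v)=v\}\in\mathcal D .$$
The *value* of the test is the supremum, over finite actions, of the fraction of passing points.

**Fact** ([9, Theorems 7.3 and 7.4], [10, Theorem 2.31]). *From a Turing machine one can compute a test with the following property. If the machine halts, some finite action passes at every point. Otherwise the value is less than one.*

The tests of [9] draw one of finitely many challenges at random. Requiring all challenges of positive probability gives the form above.

By enlarging $\mathcal K$ and adjusting $\mathcal D$, we may assume that $\mathcal K$ contains the identity $e$, contains $s^{\pm1}$ for some generator $s$, and is closed under deleting the first letter of a reduced word. We add to $\mathcal D$ the set $\{e,s\}$, which occurs in no action; this ensures that the modes defined below exist. Each $k\in\mathcal K\setminus\{e\}$ can be written as
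$$k=g_2(k)\,g_1(k)^{-1}k',$$
where $k'\in\mathcal K$ is shorter, one of $g_1(k),g_2(k)$ is $e$, and the other is a generator.

A *mode* is a map $\mu:\mathcal K\to[1:2|\mathcal K|]$ with $\{k:\mu(k)=\mu(e)\}\in\mathcal D$. We use the following *ports*. Each port $l$ has an input bit $u_l$ and an output bit $o_l$. The bits $x,y$ belong to the seed defined below, and bits are added modulo two.

| Port $l$ | Range | Output $o_l$ |
|---|---|---|
| $\langle g\rangle$ | $g\in\Sigma\cup\{e\}$ | $x$ |
| $[k]$ | $k\in\mathcal K$ | $x$ |
| $[k,\kappa]$ | $k\in\mathcal K$, $\kappa\in[1:2\lvert\mathcal K\rvert]$ | $x$ if $\mu(e)=\kappa$, otherwise $y$ |
| $(k,0)$ | $k\ne e$ | $y$ |
| $(k,h)$ | $k\ne e$, $h=1,2$ | $y+u_{\langle g_h(k)\rangle}$ |

A *configuration* $q$ is a mode together with input bits that satisfy
$$u_{[k,\mu(k)]}=u_{[k]}\quad\text{for all }k, \tag{B-1}$$
$$u_{[k]}=u_{[e]}\quad\text{if }k\ne e\text{ and }\mu(k)=\mu(e), \tag{B-2}$$
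$$u_{(k,0)}+u_{(k,1)}=u_{[k']},\qquad u_{(k,0)}+u_{(k,2)}=u_{[k]}\quad\text{if }k\ne e. \tag{B-3}$$

Each port $l$ has three *wires*, which carry the bits $o_l$, $r_l$ and $r_l+u_l$. Number all these wires $1,\dots,d-1$. A *seed* $\theta$ consists of the bits $x$, $y$ and $(r_l)_l$, and of a *pad* $z_j\in[1:j]$ for each wire $j$.

A *node* is a pair $(q,\theta)$. Its *address* on wire $j\ge1$ is
$$a_j(q,\theta)=(\text{bit of wire }j,\ z_j)\in\mathcal A_j=\{0,1\}\times[1:j].$$
For fixed $q$ and uniform $\theta$, this address is uniform. There is also a wire $0$, whose address is $\mu$, in the set $\mathcal A_0$ of modes.

Let $\mathcal B_j=\mathcal A_j$ for $j\ge1$, and let $\mathcal B_0$ have one element. A *reader* is a tuple in $\prod_{j=0}^{d-1}\mathcal B_j$ such that, for every port, the bits on its three wires sum to zero.

Consider $n_1$ random nodes $(Q_v,\Theta_v)$ and $n_2$ random readers $B_w$, denoted together by $\Omega$. Let $Z$ be a random array with an $L$-bit symbol for each $v\le n_1$, each wire $j$ and each address in $\mathcal A_j$. Let $T$ be a random array with an $L$-bit symbol for each $w\le n_2$, each wire $j$ and each address in $\mathcal B_j$. The nodes and readers select the cells
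$$a=\{(v,j,a_j(Q_v,\Theta_v))\}_{v,j},\qquad b=\{(w,j,B_{w,j})\}_{w,j}.$$
Write $Z_a$ and $T_b$ for the lists of selected symbols.

**Lemma 1.** *If the test has value less than one, there is $\gamma\in(0,1)$ such that, for all $n_1,n_2\ge0$, all $L\ge1/\gamma$ and all joint laws of $(Z,T,\Omega)$,*
$$n_1\le(1-\gamma)n_2+\frac1\gamma\left[\frac{H(Z_a|T_b,\Omega)+\Delta(Z)}{L}+\sum_{v=1}^{n_1}\Delta(\Theta_v|Z,T,Q^v,\Theta^{v-1})\right].$$

### C. Proof of Lemma 1

Suppose there is a sequence of counterexamples with $\gamma\to0$. Asymptotic notation refers to this sequence. With $n=n_1\ge1$, we have $L\to\infty$ and $n_2\le n+o(n)$, and the bracket is $o(n)$. We will construct actions that pass at $n-o(n)$ of $n$ points.

By deleting $o(n)$ readers with their cells, or adding constant ones, we may assume $n_2=n$. Next, couple each $\Theta_v$ maximally to a uniform seed, given $(Z,T,Q^v,\Theta^{v-1})$, using independent randomization. By Pinsker's inequality, $o(n)$ seeds change on average. After this replacement,
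$$\Theta_v\text{ is uniform given }(Z,T,Q^v,\Theta^{v-1}). \tag{C-1}$$
Both versions of $\Omega$ have entropy $O(n)=o(nL)$, so we still have $H(Z_a|T_b,\Omega)=o(nL)$.

**Step 1: The selected sets have equal union sizes.** Fix $k$. Couple $\boldsymbol\Omega=(\Omega^1,\dots,\Omega^k)$ with $(Z,T)$ so that each $(Z,T,\Omega^h)$ has the original law. Let $a^\cup$ and $b^\cup$ be the unions of the $k$ selected sets. Since $\Delta(Z)$ and $H(\boldsymbol\Omega)$ are $o(nL)$,
$$H(Z_{a^\cup}|\boldsymbol\Omega)=L\,\mathbb E|a^\cup|+o(nL). \tag{C-2}$$
For $k=1$, together with $|a|=|b|=nd$, this gives $H(T_b|Z_a,\Omega)=o(nL)$. So in each copy the two lists determine each other up to $o(nL)$ bits, and
$$H(T_{b^\cup}|\boldsymbol\Omega)=L\,\mathbb E|a^\cup|+o(nL). \tag{C-3}$$

If the copies are conditionally independent given $(Z,T)$, then (C-1) gives
$$\mathbb E|a^\cup|\ge\Big(1-\big(1-\tfrac1{2d}\big)^k\Big)\,n\sum_j|\mathcal B_j| .$$
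The left side of (C-3) is at most $H(T)$, and $k$ is arbitrary. Hence $\Delta(T)=o(nL)$. The analogue of (C-2) therefore holds for $T$, and
$$\mathbb E|a^\cup|=\mathbb E|b^\cup|+o(n) \tag{C-4}$$
uniformly over couplings.

The coupling can be chosen separately for each value of $(Z,T)$, and identical copies make the two expectations equal. So there is a value of $(Z,T)$ for which the conditional law of $\Omega$ satisfies (C-4) uniformly over all couplings of at most $d$ copies. We use this conditional law from now on. By (C-1), the seeds are i.i.d. uniform, and for each $j\ge1$ the word $A_j=(a_j(Q_v,\Theta_v))_v$ is uniform.

**Step 2: The wires can be separated.** Write $\operatorname{col}(X)=\sum_xP_X(x)^2$. For two independent copies, (C-4) reads
$$\sum_v\big(1-\operatorname{col}(\mu_v)\big)+\sum_w\sum_{j\ge1}\Big(\operatorname{col}(B_{w,j})-\frac1{2j}\Big)=o(n).$$
Every term is nonnegative. Thus the reader addresses are nearly uniform on average, and there are fixed modes $\mu_v^*$ with $\sum_v\Pr\{\mu_v\ne\mu_v^*\}=o(n)$.

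Take any coupling of two copies. Let $\delta_j$ be the expected Hamming distance between their words $A_j$, minus that between their words $(B_{w,j})_w$. Add $k\le d-2$ independent copies. The number of cells selected by the first copy and by no other is a difference of two union sizes. So (C-4) gives
$$\sum_{j=1}^{d-1}\Big(1-\frac1{2j}\Big)^k\delta_j=o(n),\qquad k=0,\dots,d-2 .$$
Inverting the Vandermonde matrix, we obtain
$$\delta_j=o(n)\quad\text{for every }j\ge1,\text{ uniformly over couplings}. \tag{C-5}$$

**Step 3: Each wire is nearly a permutation.** Fix $j\ge1$, and put $A=A_j$ and $p=2j$. Represent $B_{w,j}$ by a standard basis vector $\mathbf e_w\in\mathbb R^p$. Let $c_{w,m}$ be the squared norm of the degree-$m$ part of the Hoeffding decomposition of $\mathbb E[\mathbf e_w|A]$. Let $g_w$ be the part of degree at most one, and put
$$\eta_w=\mathbb E\|\mathbf e_w-g_w\|^2=1-c_{w,0}-c_{w,1}.$$

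Form a second copy of $A$ by resampling each symbol with probability $1/2$. Complete the two copies of $\Omega$ conditionally independently. Corresponding symbols of $A$ agree with probability $(1+1/p)/2$. The two values of $B_{w,j}$ agree with probability
$$\sum_m2^{-m}c_{w,m}\le\frac{1+c_{w,0}}2-\frac{\eta_w}4 .$$
Since $c_{w,0}=\operatorname{col}(B_{w,j})$, Step 2 gives $\sum_w\eta_w=o(n)$.

Take $w$ with $\eta=\eta_w=o(1)$ and $c_{w,0}=1/p+o(1)$. Let $\phi(A)$ be a basis vector nearest to $g_w$, so that $\mathbb E\|\phi-g_w\|^2\le\eta$. Split the coordinates into two sets, and write $g_w=g'+g''$ accordingly. Let $\phi_{00},\phi_{10},\phi_{01},\phi_{11}$ be the values of $\phi$ when neither set, the first, the second, or both are replaced from an independent copy of $A$.

The corresponding alternating sum for $g_w$ vanishes. Hence $\phi_{00}+\phi_{11}=\phi_{10}+\phi_{01}$ except with probability $16\eta$, and then $\phi_{00}\in\{\phi_{10},\phi_{01}\}$. Up to probability $O(\eta)$, the events $\phi_{00}\ne\phi_{10}$ and $\phi_{00}\ne\phi_{01}$ coincide with the events that $g'$ and $g''$, respectively, move by more than $1/2$. The latter events are independent. So one of the former has probability $O(\sqrt\eta)$, and the corresponding summand has variance at most $c\sqrt\eta$, for an absolute constant $c$.

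Let $v$ be the first coordinate at which the variance contributed by $[1:v]$ exceeds $c\sqrt\eta$. By the previous paragraph, all coordinates other than $v$ together contribute at most $2c\sqrt\eta$. Thus $B_{w,j}$ equals a function of the $v$-th symbol of $A$ with probability $1-o(1)$. This function is a bijection, because $B_{w,j}$ is nearly uniform.

This assigns a coordinate to all but $o(n)$ readers. Resampling the unassigned coordinates changes $o(n)$ reader addresses on average. By (C-5), only $o(n)$ coordinates are unassigned. After $o(n)$ changes the assignment becomes a permutation $\pi_j$, and there are bijections $\tau_{w,j}$ with
$$\sum_w\Pr\{B_{w,j}\ne\tau_{w,j}(A_{j,\pi_j(w)})\}=o(n). \tag{C-6}$$

**Step 4: Each port receives its input from another node.** Fix a port $l$. For all but $o(n)$ readers, (C-6) and the parity condition give, with probability $1-o(1)$,
$$f_1(o_{l,v_1},z)+f_2(r_{l,v_2},z')+f_3(r_{l,v_3}+u_{l,v_3},z'')=0 .$$
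Here $v_1,v_2,v_3$ are the nodes assigned on the three wires, $z,z',z''$ are their pads, and the $f_h$ are balanced Boolean functions.

Let $v=\max_h v_h$, and condition on $(Q^v,\Theta^{v-1})$. Terms with $v_h<v$ are constant. Terms with $v_h=v$ are fair bits. The first term is independent of the other two. The relation therefore requires $v_1<v_2=v_3=v$.

The seed alphabet is fixed, so the relation holds for every value of $\Theta_v$ on a set of conditions of probability $1-o(1)$. This forces $f_2$ and $f_3$ to ignore their pads. Being balanced, each equals its first argument plus a constant. Hence $u_{l,v}$ equals $f_1$ plus a constant with probability $1-o(1)$.

Composing the permutations of the first and third wires, we get a permutation $\pi_l$ of the nodes and balanced functions $f_{l,v}$ such that
$$\sum_v\Pr\{u_{l,v}\ne f_{l,v}(o_{l,\pi_l(v)},z_{l,\pi_l(v)})\}=o(n). \tag{C-7}$$
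Here $z_l$ is the pad of the first wire of port $l$.

**Step 5: The permutations pass the test.** Define ideal inputs $u^*_{l,v}$ by the formula in (C-7), using the fixed modes $\mu^*$. Do this first for the ports $\langle g\rangle$, and use those ideal inputs when computing the remaining outputs. The ideal inputs differ from the actual ones at $o(n)$ nodes on average.

At each node, the ideal inputs depend on a bounded number of i.i.d. seeds. So a constraint that can fail does so with probability bounded away from zero. It follows that, at all but $o(n)$ nodes $v$, the constraints (B-1)–(B-3) for the mode $\mu_v^*$ hold identically in the seeds.

Fix such a $v$. In each constraint, the pad of each participating port occurs in only one term. That term must ignore its pad, and so it equals the output bit of its source node plus a constant. We now compare the variables $x$ and $y$ that occur in each identity.

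- (B-1) gives $\mu^*_v(k)=\mu^*_{\pi_{[k]}(v)}(e)$.
- (B-2) gives $\pi_{[k]}(v)=\pi_{[e]}(v)$ if $\mu_v^*(k)=\mu_v^*(e)$. The converse follows from the previous item.
- (B-3) shows that the ports $(k,0),(k,1),(k,2)$ have the same source $w$, and that $\pi_{\langle g_1(k)\rangle}(w)=\pi_{[k']}(v)$ and $\pi_{\langle g_2(k)\rangle}(w)=\pi_{[k]}(v)$.

Define an action by $\sigma_s=\pi_{\langle s\rangle}\pi_{\langle e\rangle}^{-1}$ for $s\in\Sigma$. By the third item and induction on word length, $\pi_{[k]}(v)=\sigma_k(\pi_{[e]}(v))$. By the second item, the words of $\mathcal K$ that fix $\pi_{[e]}(v)$ form the set $\{k:\mu_v^*(k)=\mu_v^*(e)\}$, which lies in $\mathcal D$. So the action passes at $n-o(n)$ points, a contradiction. $\square$

### D. Proof of Theorem 1

#### 1) The channel

Compute the test of the given machine. Choose integers $\ell,\beta\ge2$, positive integers $m_i,P_i$ for $i\in[1:\ell]$, and a positive multiple $L$ of $dm_1\cdots m_\ell$. Put
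$$D_i=\beta^iL,\qquad L_i=D_i/(dm_i).$$
One channel use is defined as follows, with levels $i\in[1:\ell]$.

- **Encoder 1** chooses data $M\in\{0,1\}^L$. At each level it also chooses $m_i$ configurations $Q^{(i)}$, $m_i$ readers $B^{(i)}$, and a page vector $\Pi^{(i)}\in[1:P_i]^d$ with one entry per wire. Put $\Pi^{(0)}=E^{(0)}=M$.

- **Encoder 2** chooses at each level a table $T^{(i)}$ of $P_i$ pages. Each page is an array for $m_i$ readers, as in Appendix B, with $L_i$-bit symbols. The *read* $E^{(i)}\in\{0,1\}^{D_i}$ lists the symbols selected by the readers, with wire $j$ read on page $\Pi_j^{(i)}$.

- **The state** has at each level an array $Z^{(i)}$ and a function $\Phi^{(i)}$, all independent and uniform. The array has $P_i$ pages, each an array for $m_i$ nodes with $L_i$-bit symbols. The value $\Psi^{(i)}=\Phi^{(i)}(\Pi^{(i-1)})$ consists of a page number $\rho^{(i)}$ and $m_i$ seeds. Let $h_i$ be the number of its possible values. These seeds and the configurations $Q^{(i)}$ form $m_i$ nodes. The *key* $K^{(i)}\in\{0,1\}^{D_i}$ lists the symbols that these nodes select on page $\rho^{(i)}$.

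- **The output** is $Y=(Y^{(0)},\dots,Y^{(\ell)})$, where $Y^{(\ell)}=E^{(\ell)}$ and
$$Y^{(i)}=\big(G^{(i)},\ E^{(i)}\oplus G^{(i)}(K^{(i+1)})\big),\qquad 0\le i<\ell .$$
Each $G^{(i)}$ is an independent uniformly random function from $\{0,1\}^{D_{i+1}}$ to $\{0,1\}^{D_i}$. It is channel noise, so the encoders never learn it.

The channel is rational. Below, the constants in $O(\cdot)$ may depend on the test and on all parameters except $L$, but not on the code or its length. Thus $\log|\mathcal X_1|=L+O(1)$. The algorithm lists all parameter choices for which
$$L-\log h_1\ge(1-\epsilon)\log|\mathcal X_1| . \tag{D-1}$$
This condition is decidable. For fixed other parameters, it holds for all large $L$.

For part 1, take $M$ and $X_2$ independent and uniform, fix the rest of $X_1$, and let $V=K^{(1)}$. Then $(V,Y)$ determines $M$, and $(S,\Psi^{(1)})$ determines $V$, so $I_1\ge L-\log h_1$. Also $I_2\ge D_\ell-D_1\ge L$. Part 1 now follows from (D-1).

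#### 2) Direct part

Let $\sigma$ pass at every point of $[1:N]$. Greedy coloring gives a map $\chi:[1:N]\to[1:2|\mathcal K|]$ with $\chi(v)\ne\chi(\sigma_kv)$ whenever $k\in\mathcal K$ and $\sigma_kv\ne v$. Then $\mu_v(k)=\chi(\sigma_kv)$ is a mode. Give each port a delay and a permutation:
$$(\delta_l,\pi_l)=\begin{cases}(1,\sigma_g),&l=\langle g\rangle,\\ (2,\sigma_k),&l=[k]\text{ or }[k,\kappa],\\ (1,\sigma_{g_1(k)}^{-1}\sigma_{k'}),&l=(k,0),(k,1),(k,2).\end{cases}$$

Divide time into blocks of length $N$, and write $(\tau,v)$ for position $v$ of block $\tau$. The following rule is used at every level, for each of the $m_i$ node–reader pairs. Blocks $\tau\le0$ are fictitious and have all bits zero.

The node at $(\tau,v)$ has mode $\mu_v$ and inputs
$$u_l(\tau,v)=o_l(\tau-\delta_l,\pi_lv).$$
Encoder 1 knows these bits from the past states and its own past inputs. They satisfy
$$u_{[k]}=u_{[k,\mu_v(k)]}=x(\tau-2,\sigma_kv),$$
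$$u_{(k,0)}+u_{(k,h)}=x\big(\tau-2,\ \sigma_{g_h(k)}\sigma_{g_1(k)}^{-1}\sigma_{k'}v\big),\qquad h=1,2,$$
so (B-1)–(B-3) hold.

The reader at $(\tau+1,v)$ has a source node for each wire. For the first wire of port $l$, the source is $(\tau-\delta_l,\pi_lv)$. For every other wire it is $(\tau,v)$. On each wire, Encoder 1 uses the address and page number of the source. The three bits of a port sum to $u_l+r_l+(r_l+u_l)=0$, as required.

Encoder 2 copies into its table the part of the source's array that belongs to that wire, on all pages. On wire $0$ it copies only the symbols at the source's mode, which is fixed in advance.

For each wire, the sources are given by a block shift and a permutation. So the level-$i$ reads in blocks $\tau+1,\tau+2,\tau+3$ reveal every level-$i$ key of block $\tau$. Working down from level $\ell$, the decoder recovers all data outside the last $3\ell$ blocks, without error. Hence $C_0\ge L$, which proves part 2.

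#### 3) A lemma on hashed keys

**Lemma 2.** *Let $K=(K_1,\dots,K_n)$ and $O$ be finite random variables. Let $G=(G_1,\dots,G_n)$ consist of independent uniformly random functions into $\{0,1\}^D$, independent of $(K,O)$. Put $g_t=G_t(K_t)$. There is a set $U=U(K,O)\subseteq[1:n]$ with*
$$H(K_U|O)\le nD+n,\qquad H(g_{U^c}|O,K_U,G)\ge D\,\mathbb E|U^c|-2n .$$

**Proof:** For a fixed set $u$, let $p_u$ be the conditional probability, given $O$, of the realized $(K_t)_{t\in u}$. Let $U$ maximize $2^{D|u|}p_u$, with ties broken by a fixed order. Comparison with $u=\emptyset$ gives $p_U\ge2^{-D|U|}$. Together with $H(U)\le n$, this proves the first bound.

Given a realization with $U=u$, draw $K'$ from the law of $K$ given $O$ and $(K_t)_{t\in u}$. By maximality, $K'$ agrees with $K$ on a set $s\subseteq u^c$ with probability at most $2^{-D|s|}$. Let $q$ be the probability, over $K'$, that $G_t(K'_t)=g_t$ for all $t\notin u$. Averaging over $G$ and summing over the agreement set gives
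$$\mathbb E_G\,q\le\sum_{s\subseteq u^c}2^{-D|s|}\,2^{-D(|u^c|-|s|)}\le2^{n-D|u^c|}.$$

Let $r=\Pr\{U=u\mid O,(K_t)_{t\in u}\}$, evaluated at the realized $u$. Summing over $u$ shows that $\mathbb E[1/r]\le2^n$. The probability of the realized $g_{U^c}$ given $(O,K_U,G)$ is at most $q/r$. Two applications of Jensen's inequality prove the second bound. $\square$

#### 4) Converse part

Suppose the machine does not halt. Take $\gamma$ from Lemma 1 and put $\Gamma=d/\gamma$. Choose $\eta>0$, $\beta$ and $\ell$ so that
$$\xi=3\Gamma(\eta+1/\beta)\quad\text{satisfies}\quad(1-\gamma)^{\ell-1}+2\xi/\gamma\le\epsilon/2 .$$
Set $\alpha_\ell=1$ and $\alpha_i=(1-\gamma)\alpha_{i+1}+\xi$. Then $\alpha_1+\xi\le\epsilon/2$. Take $m_\ell=P_\ell=1$. We will choose $P_i$ and then $m_i$ for $i=\ell-1,\dots,1$, independently of the code, and finally take $L$ large.

Fix a code of length $n$ with no common message and rate at most $\log|\mathcal X_1|$. A variable without a time index now denotes its whole sequence. We use repeatedly that a variable of entropy $O(n)$, such as a random set of times, can be added to or removed from a conditioning at a cost of $O(n)$.

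**Step 1: Unpredictable pages give uniform addresses.** At each level $i$ we define $\nu_t$ and $\tilde\Psi_t$ recursively in $t$, omitting the level superscript. Let
$$\mathcal H_t=(S^{t-1},Q^t,\Psi^{t-1},\tilde\Psi^{t-1},\nu^{t-1}).$$
List, in a fixed order, the values of $\Pi_t^{(i-1)}$ whose conditional probability given $\mathcal H_t$ is at least $\eta^2/h_i$. Let $\nu_t$ be the position of the actual value in this list, or $0$ if it is absent.

The function $\Phi_t$ is independent of $(\mathcal H_t,\Pi^{(i-1)}_t)$. So, given $\mathcal H_t$, the quantity
$$w(\psi)=\Pr\{\nu_t=0,\Psi_t=\psi\mid\mathcal H_t,S_t\}$$
has mean at most $1/h_i$ and standard deviation at most $\eta/h_i$. Hence $\mathbb E\sum_\psi(w(\psi)-1/h_i)^+\le\eta$. Using independent randomization, we can therefore construct $\tilde\Psi_t$, uniform given $(\mathcal H_t,S_t)$, with
$$\Pr\{\nu_t=0,\ \tilde\Psi_t\ne\Psi_t\}\le\eta . \tag{D-2}$$
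Later states are independent of this construction, so
$$\tilde\Psi_t\text{ is uniform given }(\mathcal H_t,S^n). \tag{D-3}$$

Let $\tilde K^{(i)}$ be the keys computed from $\tilde\Psi^{(i)}$ in place of $\Psi^{(i)}$, and let $\tilde\rho^{(i)}$ be their page numbers. Put $\Omega^{(i)}=(Q,B,\Pi,\Psi,\tilde\Psi,\nu)^{(i)}$. Its entropy is at most $n\omega_i$, where $\omega_i$ depends only on the test, $\eta$, $m_i$ and $P_i$. When $\nu_t^{(i)}\ne0$, the value $\Pi_t^{(i-1)}$ is a function of $(S^n,\Omega^{(i)})$.

We prove the following by downward induction on $i\in[1:\ell]$. For every random set $U\subseteq[1:n]$, however it is correlated with the other variables,
$$\mathbb E|U|\le\alpha_in+\frac\Gamma{D_i}H\big(\tilde K^{(i)}_U\,\big|\,Y^{(\ge i)}\big)+O(n/L). \tag{D-4}$$
This is trivial for $i=\ell$.

**Step 2: What the receiver learns at level $i$.** Let $0\le i<\ell$, and assume (D-4) at level $i+1$. Put $F=\tilde K^{(i)}$ if $i\ge1$, and $F=W_1$ if $i=0$. Apply Lemma 2 to $K^{(i+1)}$ and $G^{(i)}$ with $O=(Y^{(>i)},E^{(i)},F)$, and call the resulting set $U^*$. Since $H(E^{(i)},F)\le2nD_i+O(n)$,
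$$H\big(K^{(i+1)}_{U^*}\,\big|\,Y^{(>i)}\big)\le3nD_i+O(n).$$
Apply (D-4) to the set of $t\in U^*$ with $\tilde\Psi_t^{(i+1)}=\Psi_t^{(i+1)}$. With (D-2), this shows that $U'=\{t\in U^*:\nu^{(i+1)}_t=0\}$ satisfies
$$\mathbb E|U'|\le(\alpha_{i+1}+3\Gamma/\beta+\eta)\,n+O(n/L). \tag{D-5}$$

Let $A=(Y^{(>i)},K^{(i+1)}_{U^*},E^{(i)}_{U^*})$. The noise $G^{(i)}$ is independent of $(A,F)$. The masked reads on $U^*$ are functions of $(A,G^{(i)})$. By Lemma 2, the masked reads outside $U^*$ have entropy deficit at most $2n$ given $(A,F,G^{(i)})$. Hence
$$I(F;Y^{(i)}|A)\le2n . \tag{D-6}$$

Let $J$ consist of all keys and reads at levels above $i$, together with the following for each $t$ with $\nu_t^{(i+1)}\ne0$:

- if $i\ge1$, the wire-$j$ part of page $\Pi^{(i)}_{t,j}$ of $T^{(i)}_t$, for every $j$;
- if $i=0$, the data $M_t$.

The tables are functions of $S^n$, so $J$ is a function of $(S^n,\Omega^{(>i)})$. Counting bits gives $H(J)\le\Lambda nD_i+O(n)$, where $\Lambda=4\beta^\ell+2d$.

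The variable $A$ is a function of $(J,E^{(i)}_{U'},G^{(>i)},\Omega,U^*)$, where $\Omega$ collects all levels. Moreover, $G^{(>i)}$ is independent of $(W_1,S^n,\Omega)$. With (D-6), it follows that every function $F'$ of $F$ and of a random set of times satisfies
$$H\big(F'\,\big|\,J,E^{(i)}_{U'}\big)\le H\big(F'\,\big|\,Y^{(\ge i)}\big)+O(n). \tag{D-7}$$

**Step 3: $J$ says little about the selected pages.** Let $i\ge1$ and $\omega=\sum_{i'>i}\omega_{i'}$. Let $\hat Z$ list page $\tilde\rho_t$ of $Z^{(i)}_t$ for all $t$. A page has $D'\le pD_i$ bits, where $p=\max_j|\mathcal A_j|$.

By (D-3), $\tilde\rho$ is uniform and independent of $S^n$, so
$$\sum_t\Delta(\tilde\rho_t|S^n,\Omega^{(>i)})\le n\omega .$$
A law on $P_i\ge2$ points with deficit $\Delta$ has largest atom at most $(1+\Delta)/\log P_i$. Take $k$ copies of $\tilde\rho$, conditionally independent given $(S^n,\Omega^{(>i)})$. Any two of them agree at no more than $n(1+\omega)/\log P_i$ times on average.

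Consider the entropy of all pages selected by the $k$ copies, given their page numbers. Since $Z^{(i)}$ is uniform, it is at least
$$nD'\big(k-k^2(1+\omega)/\log P_i\big)-O(n).$$
Since $J$ is the same for all copies, it is at most
$$H(J)+k\big(nD'-\Delta(\hat Z|J,\tilde\rho)\big).$$
Choose $k\ge2\Lambda/\eta$, and then choose $P_i$ with $\log P_i\ge2kp(1+\omega)/\eta$. Comparing the two estimates gives
$$\Delta(\hat Z|J,\tilde\rho)\le\eta nD_i+O(n). \tag{D-8}$$

**Step 4: The induction.** Let $U$ be as in (D-4), and put
$$\Xi=(\Omega^{(>i)},\tilde\rho^{(i)},\Pi^{(i)},U,U').$$
Then $H(\Xi)\le n(\omega+(d+1)\log P_i+2)$. Choose $m_i$ so large that this is at most $\eta nm_i$.

Apply Lemma 1 conditionally on $(J,\Xi)$, with symbol length $L_i\ge1/\gamma$, to the following objects.

- The nodes are the $m_i|U|$ nodes at times in $U$, with the seeds of $\tilde\Psi^{(i)}$, ordered by time. The array $Z$ is their part of $\hat Z$.
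- The readers are the $m_i|U'|$ readers at times in $U'$. The array $T$ consists of the parts of their tables specified by $\Pi^{(i)}$.

The selected symbols are $\tilde K_U^{(i)}$ and $E^{(i)}_{U'}$. After averaging over $(J,\Xi)$, the first two terms in the bracket of Lemma 1 are bounded by (D-7) and (D-8).

For the third term, note that $(Z,T,J)$ is a function of $(S^n,\Xi)$. Including all $nm_i$ nodes and conditioning on $S^n$ can only increase the sum of deficits. By (D-3) and the chain rule, the sum is then at most
$$\sum_{v=1}^{nm_i}I(\tilde\Theta_v;\Xi\mid S^n,Q^v,\tilde\Theta^{v-1})\le H(\Xi)\le\eta nm_i .$$

Dividing by $m_i$ and using $m_iL_i=D_i/d$, we obtain
$$\mathbb E|U|\le(1-\gamma)\,\mathbb E|U'|+\frac\Gamma{D_i}H\big(\tilde K_U^{(i)}\big|Y^{(\ge i)}\big)+2\Gamma\eta n+O(n/L).$$
Together with (D-5), this proves (D-4) at level $i$.

**Step 5: The rate.** Use Step 2 with $i=0$ and $F'=W_1$. Since $J$ is a function of $(S^n,\Omega)$, we have $I(W_1;J)=O(n)$. So (D-7) and (D-5) give
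$$I(W_1;Y^n)\le L\,\mathbb E|U'|+O(n)\le\tfrac12\epsilon nL+O(n).$$
By Fano's inequality, $C_0\le\epsilon L/2+O(1)$. For all large admissible $L$, the channel is listed and has $C_0\le\epsilon\log|\mathcal X_1|$. This proves part 3. $\square$

### E. Proof of Theorem 2

#### 1) Converse part

Take an admissible law for $\mathsf W\times\mathsf W'$, with primes marking the second channel. Put $\bar V=(V,Y',X_2')$ and $\bar V'=(V,S,X_2)$. These are admissible auxiliaries for the two factors.

Let $X=(X_1,X_1')$. Adding and subtracting $I(X;S,Y'|V,X_2,X_2')$ shows that $I_1$ for the product equals
$$\big[I(X;Y|\bar V,X_2)-I(X;S|\bar V,X_2)\big]+\big[I(X;Y'|\bar V',X_2')-I(X;S'|\bar V',X_2')\big].$$
By (3), each bracket is at most $I_1$ for the corresponding factor.

Let $\mathbf X$ denote all four inputs. Then
$$I(\mathbf X;Y,Y')\le I(X_1,X_2;Y)+I(X_1',X_2';Y').$$
Given its own inputs, the state and output of either factor are independent of the inputs, state and output of the other. Therefore
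$$\begin{aligned}I(V;S,S'|\mathbf X,Y,Y')&=I(V;S|\mathbf X,Y,Y')+I(V;S'|\mathbf X,Y,Y',S)\\&\ge I(\bar V;S|X_1,X_2,Y)+I(\bar V';S'|X_1',X_2',Y').\end{aligned}$$
So $I_2$ splits in the same way, and $F_\lambda$ is subadditive.

On a state-free channel a constant $V$ is optimal, so $F_\lambda=C_\lambda$ by (1). These two facts prove "$\le$" in (4).

#### 2) Direct part

Fix $\lambda$ and a law with $(1-\lambda)I_1+\lambda I_2>F_\lambda(\mathsf W)-\epsilon/2$. Discard states of probability zero. By continuity, we may assume that $P_{X_1,X_2}$ and $P_{V|S,X_1,X_2}$ have full support. Identify the alphabet of $V$ with $\mathbb Z_q$. For $\tau=(x_1,x_2,s)$, put
$$d_1(\tau)=D(P_{V|\tau}\|P_{V|x_2,s}),\qquad d_2(\tau)=\log q-H(V|\tau),$$
$$r(\tau)=r_0-(1-\lambda)d_1(\tau)-\lambda d_2(\tau),$$
where $r_0$ is large enough that $r\ge0$.

Define a state-free channel $\mathsf W'$ as follows. Encoder 1 inputs $(x_1,K_1)$ with $K_1\in\{0,1\}^m$, where $m\ge2r_0$. Encoder 2 inputs $(x_2,s,K_2)$ with $K_2\in\mathbb Z_q$. The output is $(V+K_2,E)$, where $V\sim P_{V|\tau}$. Independently, $E=K_1$ with probability $r(\tau)/m$, and $E$ is an erasure otherwise.

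Under any input law, the two mutual informations in (1) for the output $V+K_2$ are at most $\mathbb Ed_1$ and $\mathbb Ed_2$, respectively. The output $E$ adds at most $H(E)\le\mathbb Er+h_2(r_0/m)$ to each. So, for large $m$,
$$C_\lambda(\mathsf W')\le r_0+h_2(r_0/m)<r_0+\epsilon/2 . \tag{E-1}$$

On $\mathsf W\times\mathsf W'$, let the encoders feed $\tau=(X_{1,t},X_{2,t},S_t)$ into $\mathsf W'$ at time $t+1$. Pair the resulting output with $Y_t$. This creates a memoryless state-free MAC with inputs $(X_1,K_1)$ and $(X_2,K_2)$, and output $(Y,V+K_2,E)$.

Use the chosen input law, with $K_1$ and $K_2$ independent and uniform. The two mutual informations in (1) are then at least
$$I(X_1;V,Y|X_2)+\mathbb Er=I_1+\mathbb Ed_1+\mathbb Er$$
and
$$I(X_1,X_2;Y)+\log q-H(V|X_1,X_2,Y)+\mathbb Er=I_2+\mathbb Ed_2+\mathbb Er .$$
Hence $C_\lambda(\mathsf W\times\mathsf W')\ge(1-\lambda)I_1+\lambda I_2+r_0$. With (E-1),
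$$C_\lambda(\mathsf W\times\mathsf W')-C_\lambda(\mathsf W')>F_\lambda(\mathsf W)-\epsilon . \tag{E-2}$$

For this fixed $\mathsf W'$, all terms of (E-2) are continuous in $\lambda$, so the inequality holds on a neighborhood. Cover $[0,1]$ by finitely many such neighborhoods, and take the product of their side channels. The function $C_\lambda$ is superadditive in general and additive on state-free channels. So this product satisfies (E-2) for every $\lambda$. $\square$
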